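\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsthm,amssymb,amsfonts,amsmath,hyperref}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{defi}{Definition}
\newtheorem{coro}{Corollary}
\numberwithin{equation}{section}
\newcommand{\OC}{\mathfrak{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\CX}{\mathcal{C}^{vHiggs}_X}
\newcommand{\CP}{\mathcal{C}^{ParHiggs}_{(C,\mathbf{c},\mathbf{m})}}
\newcommand{\End}{\mathcal{E}nd}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}
\title{Higgs bundles on elliptic surfaces in all characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $\pi:X\to C$ be a relatively minimal elliptic surface over an algebraically closed field. We determine exactly when pull-back is an equivalence from semistable parabolic Higgs bundles on $C$ to semistable Higgs bundles on $X$ with vertical determinant and $c_2=0$. In characteristic zero the condition is $\chi(\cO_X)>0$, as Varma expected. In characteristic $p$ there is a further obstruction: for example, the elliptic modular surface of level $n$ has the property if and only if $n\le 11$. Over $\mathbb{C}$ we also give a criterion for arbitrary fibrations over a curve.
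\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection*{Motivation and statement of results}
Let $k$ be an algebraically closed field of characteristic $p\geq0$. Let $\pi:X\to C$ be a relatively minimal elliptic surface over $k$; thus $X$ and $C$ are smooth and projective, and the generic fiber is a smooth curve of genus one. Put $\chi=\chi(\cO_X)$, and let $m_iF_i$ be the multiple fibers, lying over the points $c_i$. The map $\pi$ factors through a morphism
\[
f:X\to\OC,
\]
where the orbifold curve $\OC$ is obtained from $C$ by taking an $m_i$-th root of each $c_i$. A line bundle on $X$ is called \emph{vertical} if it is pulled back from $\OC$.

A Higgs bundle on $X$ is a vector bundle $V$ with a map $\theta:V\to V\otimes\Omega^1_X$ such that $\theta\wedge\theta=0$. Semistability always means slope semistability, tested on $\theta$-invariant subsheaves. For a polarization $H$ we use the two categories of \cite{varma}:
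\begin{itemize}
\item $\CX$ consists of the $H$-semistable Higgs bundles on $X$ with vertical determinant and $c_2=0$.
\item $\CP$ consists of the semistable parabolic Higgs bundles on $C$ with weights in $\frac1{m_i}\mathbb{Z}$ at $c_i$. The residues of the Higgs field are required to be nilpotent with respect to the flags.
\end{itemize}
Pull-back is a fully faithful functor
\[
f^*:\CP\longrightarrow\CX .
\]
The main theorem of Varma \cite{varma} states that it is an equivalence if $k=\mathbb{C}$, $\pi$ is non-isotrivial and $g(C)\ge2$; the last condition is not needed there in the absence of multiple fibers. He expected the same for isotrivial surfaces with $\chi>0$. We decide the question for every $X$ and every $k$.

If the $m_i$ are invertible in $k$, then $N=f_*\Omega^1_{X/\OC}$ is a line bundle on $\OC$. When all singular fibers of $\pi$ are reduced and nodal, and there are $s$ of them, $\deg N=\chi-s$.

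\begin{theo}\label{thm:main}
\textup{(a)} If $p=0$, then $f^*$ is an equivalence if and only if $\chi>0$.

\textup{(b)} If $p>0$, then $f^*$ is an equivalence if and only if $\chi>0$, there is no wild fiber, and at least one of the following holds:
\begin{enumerate}
\item[(i)] no $m_i$ is divisible by $p$, and $\deg N<0$;
\item[(ii)] every nonzero subbundle of $f_*\Omega^1_X$ has negative degree.
\end{enumerate}
\end{theo}

Condition (ii) can hold only if $C=\mathbb{P}^1$ and $\sum(1-1/m_i)<2$. Whenever $f^*$ is an equivalence, it is also an isomorphism of moduli stacks (Corollary~\ref{cor:moduli}). When the $j$-invariant is separable, we can also say in which rank the correspondence first breaks down.

\begin{theo}\label{thm:rank}
Suppose that $p>0$, that no $m_i$ is divisible by $p$, that $dj\neq0$ and that $\deg N\ge0$. The smallest rank of an object of $\CX$ which does not come from $\CP$ is
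\[
p\quad\text{if }H^0(N)\neq0,\qquad\qquad 2p\quad\text{if }H^0(N)=0 .
\]
\end{theo}

\begin{coro}\label{cor:modular}
Let $X$ be the elliptic modular surface of full level $n\ge3$ in characteristic $p>0$, $p\nmid n$. Then $f^*$ is an equivalence if and only if $n\le11$. For $n\ge12$ it first fails in rank $p$ if there is a nonzero cusp form of weight one and level $n$ over $k$, and in rank $2p$ otherwise.
\end{coro}

The definitions make sense for any morphism with connected fibers from a smooth projective variety $X$ of dimension $d\ge2$ onto $C$. One takes for $m_i$ the greatest common divisor of the multiplicities in a fiber, and replaces $c_2$ by $c_2.H^{d-2}$.

\begin{theo}\label{thm:general}
For such a fibration over $\mathbb{C}$, the functor $f^*$ is an equivalence if and only if $f$ induces an isomorphism of \'etale fundamental groups and $\Pic(X)/f^*\Pic(\OC)$ is torsion free.
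\end{theo}

\subsection*{Strategy}
We work on $\OC$ rather than on a Galois cover of $C$, so the genus plays no role. If $\chi>0$, Riemann--Roch shows that every $(V,\theta)$ in $\CX$ is filtered by vertical line bundles. The component of $\theta$ along the fibers is then a morphism of Higgs bundles $z:V\to V\otimes f^*N$, and the problem is to decide whether $z$ must vanish. It does when $\deg N<0$, and this covers the isotrivial surfaces in characteristic zero.

If the Kodaira--Spencer map $\kappa$ is nonzero, we reduce to an extension of two pull-backs. Its class $x$ along the fibers and the Higgs fields $\phi_0,\phi_1$ on the curve satisfy the Heisenberg relation
\[
\phi_0x-x\phi_1=\pm\kappa z .
\]
We analyze it through the Harder--Narasimhan filtration of the pencil of linear maps $(x,z)$. The relation forces $z=0$ in characteristic zero and in small rank. In characteristic $p$ it has the solution given by $y$ and $d/dy$ acting on $k[y]/(y^p)$. We realize this solution on $X$ by spectral surfaces of degrees $p$ and $2p$.

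\subsection*{Related work and further comments}
The correspondence for vector bundles is due to Bauer \cite{bauer}. From \cite{bauer,varma} we take vertical bundles and the use of the generic fiber. From \cite{varma} we also take the trace argument for the nilpotence of $z$ and the induction through two-step extensions. In the arXiv version of \cite[\S3.1.2]{varma} the map $x$ is treated as a morphism of Higgs bundles. By the relation above this is so only if $z=0$, and Lemma~\ref{lem:pencil} supplies that step. Its proof is in the spirit of the instability flags of Ramanan and Ramanathan \cite{RR}.

Over $\mathbb{C}$, for polystable Higgs bundles with vanishing Chern classes, nonabelian Hodge theory gives a bijection on isomorphism classes \cite[Theorem~14.5]{GLM}. Theorem~\ref{thm:general} follows this transcendental route, and its degree zero part is a formal consequence of \cite{simpson,groth}. The proofs of Theorems~\ref{thm:main} and~\ref{thm:rank} are algebraic and independent of it.

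Later work on Higgs bundles over elliptic surfaces concerns the Hitchin morphism \cite{CN,huynh}, logarithmic transformations \cite{KL}, and curve semistability and the vanishing of the fiber component of $\theta$ \cite{BP1,BP2,capasso}. Bruzzo and Peragine allow $c_2\neq0$, and obtain this vanishing under assumptions such as reducedness of the spectral curve of $V$. We do not treat $c_2\ne0$ or quasi-elliptic fibrations.

\section{Preliminaries}
We write $K=k(C)$, $F$ for the numerical class of a fiber, and $V_K$ for the restriction of a sheaf $V$ to the generic fiber $X_K$.

\subsection{Elliptic surfaces}\label{subs:ell}
Let $t$ be a local coordinate at $c_i$. Near $c_i$ the root stack $\OC$ is the quotient of the smooth curve $u^{m_i}=t$ by $\mu_{m_i}$. The divisor $P_i=\{u=0\}$ has degree $1/m_i$, and $f^*P_i=F_i$. The base change of $X$ to this chart is the relative spectrum of $\bigoplus_{0\le a<m_i}\cO_X(aF_i)$. Since $\pi_*\cO_X(aF_i)=\cO_C$ for these $a$, we have $f_*\cO_X=\cO_\OC$. Also $f$ is faithfully flat, because $u$ is not a zero divisor. Hence $f^*$ is fully faithful on vector bundles, and $V$ is a pull-back exactly when $f^*f_*V\to V$ is an isomorphism. An integral divisor which is a rational combination of fibers comes from $\OC$.

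Vector bundles on $\OC$ are the same as parabolic bundles with weights in $\frac1{m_i}\mathbb{Z}$, and degree corresponds to parabolic degree \cite{biswas,BV}. Twisting by $\cO(-P_i)$ shifts the filtration at $c_i$ by $1/m_i$. So a parabolic Higgs field is a map
\[
\phi:W\to W\otimes\omega,\qquad \omega=K_C\bigl(\textstyle\sum(m_i-1)P_i\bigr).
\]
As $dt/t$ has at most simple poles on $X$, there is a natural map $f^*\omega\to\Omega^1_X$, which defines the pull-back of $\phi$. So far everything holds for any fibration over $C$.

We recall some facts on elliptic surfaces from \cite{BM} and \cite[Chapter~V]{CD}. The class $K_X$ is numerically a multiple of $F$. The number $12\chi$ is at least the sum of the Euler numbers of the fibers, with equality if $p\ne2,3$; in particular $\chi\geq0$. A fiber is \emph{wild} if $R^1\pi_*\cO_X$ has torsion at the corresponding point. This requires its multiplicity to be zero in $k$. If $m_iF_i$ is not wild, then $\cO_{F_i}(F_i)$ has order $m_i$, and $\cO_{F_i}(aF_i)$ has no cohomology for $0<a<m_i$.

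\emph{For the rest of this subsection there is no wild fiber.} Then $R^1\pi_*\cO_X(aF_i)=R^1\pi_*\cO_X$ for $0\le a<m_i$. Let $L$ be the pull-back to $\OC$ of the dual of this line bundle. The description of the charts and the canonical bundle formula give
\[
R^1f_*\cO_X=L^{-1},\qquad \deg L=\chi,\qquad K_X=f^*(\omega\otimes L).
\]

\begin{lem}\label{lem:ext}
Let $W_0,W_1$ be bundles on $\OC$. In an extension $0\to f^*W_0\to V\to f^*W_1\to0$, the bundle $V$ is a pull-back if and only if the connecting map $x:W_1\to W_0\otimes L^{-1}$ is zero. Every map $x$ arises from some extension.
\end{lem}
\begin{proof}
If $V$ is a pull-back, then $\rk f_*V=\rk V$, so $x=0$. If $x=0$, then $f_*V$ is an extension of $W_1$ by $W_0$, and $f^*f_*V=V$ by the five lemma. The last statement follows from the Leray spectral sequence.
\end{proof}

Put $E=f_*\Omega^1_X$, let $\omega'$ be the saturation of $\omega$ in $E$, and put $N=f_*(\Omega^1_X/f^*\omega')$. For a coordinate $t$ at any point of $C$, the form $dt/t$ is regular along the fiber exactly when all the multiplicities of its components are zero in $k$. Hence
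\begin{equation}\label{eq:omega}
\omega'\supseteq\omega\Bigl(\sum_{p\mid m_i}P_i\Bigr),\qquad\text{and $\omega'=\omega$ if the $m_i$ are invertible in $k$.}
\end{equation}
In the second case $N$ is the sheaf of the introduction. There is an exact sequence
\begin{equation}\label{eq:KS}
0\to\omega'\to E\to N\xrightarrow{\ \kappa\ }\omega'\otimes L^{-1}.
\end{equation}

\begin{lem}\label{lem:forms}
The sheaf $N$ is a line bundle. There is a subsheaf $\cE\subset\Omega^1_X$ with $f_*(\Omega^1_X/\cE)=0$ and an exact sequence
\begin{equation}\label{eq:E}
0\to f^*\omega'\to\cE\to f^*N\to0
\end{equation}
with connecting map $\kappa$. If $\kappa=0$, then $\cE=f^*E$. If $\kappa\ne0$, then $E=\omega'$.
\end{lem}
\begin{proof}
The sheaf $Q=\Omega^1_X/f^*\omega'$ restricts to $\cO_{X_K}$, so $N$ has rank one. It is torsion free by \eqref{eq:KS}, since $E/\omega'$ is. The map $f^*N\to Q$ is injective, and its cokernel $R$ is supported on finitely many fibers. The torsion sheaf $f_*R$ embeds in $R^1f_*f^*N=N\otimes L^{-1}$, so it is zero. Take for $\cE$ the preimage of $f^*N$. The last assertions follow from Lemma~\ref{lem:ext} and \eqref{eq:KS}.
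\end{proof}

\begin{lem}\label{lem:degree}
Suppose that the $m_i$ are invertible in $k$. Let $S\subset\OC$ be the reduced divisor over which $f$ is not smooth.
\begin{enumerate}
\item[(a)] $N\subseteq L(-S)$, with equality if the singular fibers of $f$ are reduced and nodal.
\item[(b)] $\kappa\neq0$ if and only if $dj\ne0$. In that case $\chi>0$ and $\deg N<\chi$.
\item[(c)] If $j$ is constant, $\chi>0$ and $p\ne2,3$, then $\deg N<0$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) The wedge product gives a map $\Omega^1_{X/\OC}\to K_X\otimes f^*\omega^{-1}=f^*L$. It is an isomorphism where $f$ is smooth and vanishes at the other points. A local section of $L$ whose pull-back vanishes at one point of a fiber vanishes at the point below, so $N\subseteq L(-S)$. In the nodal case the map identifies $\Omega^1_{X/\OC}$ with the sections of $f^*L$ vanishing at the nodes, which gives equality.

(b) Generically $\kappa$ is the Kodaira--Spencer map, which is nonzero exactly when $dj\ne0$. In that case $j$ has a pole, so $S\ne0$ and some fiber has positive Euler number.

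(c) There is no fiber of type ${}_mI_n$ or $I_n^*$ with $n>0$. The remaining fibers with nonzero Euler number are not multiple, and have Euler number at most $10$. Thus $12\chi\le10\deg S$, and $\deg N\le\chi-\deg S<0$.
\end{proof}

\subsection{Vertical bundles}
For a torsion free sheaf $V$ of rank $r$ put $\Delta(V)=2rc_2-(r-1)c_1^2=c_1^2-2r\ch_2$. For a saturated subsheaf $U$ of rank $0<r'<r$ put $\xi_U=c_1(U)/r'-c_1(V)/r$. Then
\begin{equation}\label{eq:delta}
\frac{\Delta(V)}r=\frac{\Delta(U)}{r'}+\frac{\Delta(V/U)}{r-r'}-\frac{rr'}{r-r'}\,\xi_U^2 .
\end{equation}
We need Bogomolov's inequality for Higgs sheaves on $X$ in all characteristics and ranks. The argument is the usual change of polarization; compare \cite[\S3]{langer}.

\begin{lem}\label{lem:bog}
Let $(V,\theta)$ be a torsion free Higgs sheaf and $H$ an ample $\mathbb{Q}$-divisor.
\begin{enumerate}
\item[(a)] If $V_K$ is a semistable bundle, then $\Delta(V)\ge0$.
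\item[(b)] If $(V,\theta)$ is $H$-semistable, then $\Delta(V)\ge0$. If equality holds, $V_K$ is semistable.
\item[(c)] Suppose that $\Delta(V)=0$, that $V_K$ is semistable, and that $\xi_U.H\le0$ for all invariant saturated $U$ with $\xi_U.F=0$. Then $(V,\theta)$ is $H$-semistable.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Passing to the double dual, we may assume that $V$ is locally free. Pull $V_{\bar K}$ back by multiplication by $r$ on the elliptic curve $X_{\bar K}$. The result has integral slope. It is semistable, since in genus one Frobenius preserves semistability \cite{MR}. By \cite{atiyah} it is filtered by line bundles of equal degree. So there is a smooth projective fibered surface, generically finite over $X$, on which the pull-back of $V$ has a filtration with quotients $\cO(D_a)\otimes I_{Z_a}$. Here the $Z_a$ are finite and the $D_a-D_b$ have fiber degree zero. The discriminant of this pull-back is
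\[
-\sum_{a<b}(D_a-D_b)^2+2r\sum_a\operatorname{length}Z_a ,
\]
which is nonnegative by the Hodge index theorem.

(b) We use induction on $r$, for all $H$ at once. By (a) we may assume that $V_K$ is unstable, and must show $\Delta(V)>0$. The maximal destabilizing subbundle of $V_K$ is invariant, because $(\Omega^1_X)_K$ is an extension of $\cO$ by $\cO$. So there are invariant saturated $U$ with $\xi_U.F>0$. Among them choose one for which $\tau=-\xi_U.H/\xi_U.F\geq0$ is minimal. This is possible since $\xi_U.F$ takes finitely many positive values and $\xi_U.H$ has bounded denominator. Then $V$, $U$ and $V/U$ are $(H+\tau F)$-semistable Higgs sheaves of the same slope. The Hodge index theorem gives $\xi_U^2<0$, and \eqref{eq:delta} gives $\Delta(V)>0$.

(c) We have $\xi_U.F\le0$ for all $U$. If some invariant $U$ has $\xi_U.H>0$, then $\xi_U.F<0$. Choose such a $U$ with $\tau=-\xi_U.H/\xi_U.F$ maximal; now it is $\xi_U.H$ that takes finitely many positive values. Again $V$, $U$ and $V/U$ are $(H+\tau F)$-semistable of the same slope. By (b) and \eqref{eq:delta} we get $\Delta(V)>0$, a contradiction.
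\end{proof}

A subbundle of degree zero in a trivial bundle on $X_K$ is constant. Hence the saturated subsheaves of $f^*W$ of fiber degree zero are the pull-backs of the subbundles of $W$. By (c), a pair $(W,\phi)$, with $\phi:W\to W\otimes E$ and $\phi\wedge\phi=0$, is semistable if and only if its pull-back is. In particular the functor $f^*$ of the introduction is well defined and fully faithful.

\begin{defi}[\cite{bauer}]
A vector bundle on $X$ is vertical if it is an iterated extension of vertical line bundles.
\end{defi}

For vertical $V$ put $\mu(V)=c_1(V).H/(\rk V\cdot F.H)$. This does not depend on $H$, and $\mu(f^*W)=\mu(W)$.

\begin{prop}\label{prop:vert}
Assume $\chi>0$. Let $V$ be torsion free, with $V_K$ semistable of degree zero. Then $\ch_2(V)\le0$, with equality if and only if $V$ is a vertical bundle. Consequently:
\begin{enumerate}
\item[(a)] if $V$ is vertical and $U\subset V$ is saturated with $c_1(U).F=0$, then $U$ and $V/U$ are vertical;
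\item[(b)] the objects of $\CX$ are the semistable Higgs bundles whose underlying bundle is vertical, and $\CX$ does not depend on $H$.
\end{enumerate}
\end{prop}
\begin{proof}
We have $c_1(V)^2\le0$ and $\Delta(V)\ge0$, so $\ch_2(V)\le0$. Vertical bundles give equality. Conversely, suppose $\ch_2(V)=0$, and extend a Jordan--H\"older filtration of $V_K$ over $K$ to a saturated filtration of $V$. By additivity every quotient $G$ has $\ch_2(G)=0$. Riemann--Roch then gives $\chi(G)=\chi\cdot\rk G>0$.

If $H^0(G_K)=0$, then $\pi_*G=0$ and $R^1\pi_*G$ is torsion, so that $\chi(G)\le0$. Therefore the stable bundle $G_K$ of degree zero has a section, and $G_K\cong\cO$. Thus $G=\cO(D)\otimes I_Z$ with $D$ supported on fibers, and $0=\ch_2(G)=D^2/2-\operatorname{length}Z$. By Zariski's lemma $Z$ is empty and $D$ is a rational combination of fibers. So $V$ is vertical.

Statement (a) follows from the additivity of $\ch_2$. Statement (b) follows from this criterion, (a) and Lemma~\ref{lem:bog}.
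\end{proof}

\section{Main Theorem}
In \S\S\ref{subs:E}--\ref{subs:ex} we assume that $\chi>0$ and that there is no wild fiber.

Let $(V,\theta)$ be a Higgs bundle with $V$ vertical. Then $\End V$ is vertical, so $\End V\otimes(\Omega^1_X/\cE)$ has no sections, by Lemma~\ref{lem:forms} and the projection formula. Hence $\theta$ takes values in $\cE$. Its image under \eqref{eq:E} is the \emph{fiber component}
\[
z:V\to V\otimes f^*N .
\]
The equation $\theta\wedge\theta=0$ says that the two components of $\theta$ in a local frame of $\cE$ commute. So $z$ is a morphism of Higgs bundles. In particular,
\begin{equation}\label{eq:neg}
z=0\quad\text{if $(V,\theta)$ is semistable and $\deg N<0$.}
\end{equation}

\subsection{Higgs fields with values in $f^*E$}\label{subs:E}
\begin{lem}\label{lem:two}
Suppose that $(V,\theta)\in\CX$ and that $V_K$ has a nonzero proper invariant subbundle of degree zero. Then there is an exact sequence of Higgs bundles
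\[
0\to V_0\to V\to V_1\to0
\]
with $V_0,V_1$ nonzero objects of $\CX$ and $\mu(V_0)\le\mu(V_1)$.
\end{lem}
\begin{proof}
Among the nonzero proper saturated invariant subsheaves of fiber degree zero, choose $V_0$ of maximal slope. Then $V_0$ and $V_1=V/V_0$ are vertical, and $\mu(V_0)\le\mu(V)\le\mu(V_1)$. If $U\supsetneq V_0$ is another such subsheaf, then $\mu(U)\le\mu(V_0)$, so $\mu(U/V_0)\le\mu(V_0)\le\mu(V_1)$. By Lemma~\ref{lem:bog}(c), both $V_0$ and $V_1$ are semistable.
\end{proof}

\begin{prop}\label{prop:descent}
If $(V,\theta)\in\CX$ and $\theta$ takes values in $f^*E$, then $(V,\theta)=f^*(W,\phi)$ for a semistable pair with $\phi:W\to W\otimes E$. The hypothesis on $\theta$ holds if $z=0$ or $\kappa=0$. If $z=0$, then $\phi$ takes values in $\omega'$.
\end{prop}
\begin{proof}
By the projection formula and Lemma~\ref{lem:forms}, it suffices to show that $V$ is a pull-back. If $V_K$ is trivial, apply Lemma~\ref{lem:ext} successively along a filtration by vertical line bundles. The connecting maps vanish generically, hence everywhere.

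Otherwise $H^0(V_K)\otimes\cO$ is a nonzero proper subbundle of $V_K$. It is invariant because $(f^*E)_K$ is trivial. Apply Lemma~\ref{lem:two}. By induction on the rank, $V_i=f^*(W_i,\phi_i)$. The map $\theta$ sends the extension to its tensor product with $f^*E$, so the connecting map $x$ commutes with the $\phi_i$. Thus $f^*x:V_1\to V_0\otimes f^*L^{-1}$ is a morphism of semistable Higgs bundles. It is zero because $\mu(V_1)>\mu(V_0)-\chi$. Lemma~\ref{lem:ext} finishes the proof.
\end{proof}

\begin{prop}\label{prop:fano}
If $\mu_{\max}(E)<0$, then every object of $\CX$ is the pull-back of a semistable bundle with zero Higgs field.
\end{prop}
\begin{proof}
We have $\deg\omega'<0$. If $\kappa\ne0$, then $\deg N\le\deg\omega'-\chi<0$. So by \eqref{eq:neg}, Proposition~\ref{prop:descent} applies in all cases, and the object is $f^*(W,\phi)$. We claim that
\begin{equation}\label{eq:mumax}
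\mu_{\max}(W\otimes E)<\mu_{\max}(W).
\end{equation}
Given this, $\phi$ kills the maximal destabilizing subbundle of $W$. That subbundle is then invariant, hence equal to $W$, and we are done.

The claim is clear if $E$ is filtered by line bundles of negative degree. So assume that $E$ is stable of rank two. By \eqref{eq:omega}, $C=\mathbb{P}^1$ and there are at most three points $c_i$. There are exactly three, because a parabolic bundle of rank two on $\mathbb{P}^1$ with at most two flags has at least $4-2$ independent endomorphisms. Now \eqref{eq:omega} shows that the $m_i$ are invertible in $k$ and that $\sum1/m_i>1$. Hence $\OC=[\mathbb{P}^1/\Gamma]$ for a dihedral or polyhedral group $\Gamma$ of order invertible in $k$. Pull-back to this $\mathbb{P}^1$ preserves Harder--Narasimhan filtrations, by their uniqueness. There all bundles split, and \eqref{eq:mumax} follows.
\end{proof}

\subsection{The case of nonzero Kodaira--Spencer map}
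\begin{lem}\label{lem:nilp}
Suppose $\kappa\ne0$. Let $(V,\theta)$ be a vertical Higgs bundle of rank $r$ whose fiber component is not nilpotent. Then $p>0$ and $r\ge p$. If $r<2p$, then $H^0(N)\ne0$.
\end{lem}
\begin{proof}
Trivialize $N$ generically. The characteristic polynomial of $z_K$ has coefficients in $K$, and has a monic irreducible factor $P$ with a root $\lambda\ne0$. The kernel of $P(z_K)$ is a nonzero vector bundle on $X_{K(\lambda)}$, say of rank $\rho$, and $\theta$ acts $K(\lambda)$-linearly on it. The trace of this action is a section of $\cE_{K(\lambda)}$ whose image under \eqref{eq:E} is $\rho\lambda$. Since $\kappa\ne0$, that sequence does not split over $K(\lambda)$. Hence $\rho\lambda=0$. It follows that $p>0$, $p\mid\rho$ and $r\ge p\deg P$.

If $r<2p$, then $\lambda$ is a rational section of $N$. It is a root of the characteristic polynomial of $z$, whose coefficients are regular sections of the powers of $N$. So $\lambda$ is regular.
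\end{proof}

\begin{lem}\label{lem:pencil}
Let $(W_0,\phi_0)$ and $(W_1,\phi_1)$ be nonzero objects of $\CP$ with $\mu(W_0)\le\mu(W_1)$. If $p>0$, assume that one of them has rank less than $p$. Let $A,B$ be line bundles on $\OC$ with $\deg A>0$ and $\deg A+\deg B>0$, and let
\[
x:W_1\otimes A\to W_0,\qquad z:W_1\otimes B\to W_0
\]
be maps of bundles. Suppose that at the generic point, after trivializing $A$, $B$ and $\omega$,
\begin{equation}\label{eq:heis}
\phi_0z=z\phi_1,\qquad\phi_0x-x\phi_1=cz\quad\text{with }c\in K^*.
\end{equation}
Then $x=z=0$.
\end{lem}
\begin{proof}
The generic fibers $M_1,M_0$ of $W_1,W_0$, with the two maps $x,z$, form a Kronecker module $M$ over $K$. Define the slope of a Kronecker module by
\[
\sigma=\frac{\dim M_1}{\dim M_1+\dim M_0}.
\]
Let $0=M^0\subset M^1\subset\dots\subset M^\ell=M$ be the Harder--Narasimhan filtration, whose quotients have slopes $\sigma_1>\dots>\sigma_\ell$. Since $zM^q_1\subset M^q_0$, equations \eqref{eq:heis} show that $(\phi_1,\phi_0)$ induces a morphism of Kronecker modules $M^q\to M/M^q$. Every such morphism is zero. So the $M^q_i$ define filtrations of the $W_i$ by $\phi_i$-invariant subbundles. Denote the quotients by $G^q_i$. They inherit $x$, $z$, the $\phi_i$ and \eqref{eq:heis}.

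\emph{Claim: if $G_1=G_1^q$ and $G_0=G_0^q$ are both nonzero, then $\mu(G_0)>\mu(G_1)$.}

We use Kronecker's classification \cite[\S4.3]{benson}. An indecomposable module is of one of three kinds:
\begin{itemize}
\item $\dim M_1=\dim M_0$ and $\det(x+\nu z)$ is a nonzero polynomial in $\nu$;
\item $M_1,M_0$ are the spaces of binary forms of degrees $n-1,n$, and $x,z$ are multiplication by the two variables;
\item the transpose of a module of the second kind.
\end{itemize}
All indecomposable summands of a semistable module have the same slope.

Suppose first that $\rk G_1=\rk G_0$. Then $D(\nu)=\det(x+\nu z)\ne0$. We have $\phi_0(x+\nu z)-(x+\nu z)\phi_1=cz$. Multiplying by $(x+\nu z)^{-1}$ and taking traces gives
\[
\tr\phi_0-\tr\phi_1=c\,D'(\nu)/D(\nu).
\]
The left side does not depend on $\nu$, so $D'=0$. Since $p=0$ or $\deg D\le\rk G_1<p$, the polynomial $D$ is constant. Thus $\det x\ne0$, and $\mu(G_0)\ge\mu(G_1)+\deg A$.

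Suppose next that $\rk G_1<\rk G_0$. The generic fiber is a sum of copies of a single module of the second kind, with $n\ge1$. Consider the map
\[
\bigoplus_{a=0}^{n}G_1\otimes A^aB^{n-a}\longrightarrow\bigoplus_{a=0}^{n-1}G_0\otimes A^aB^{n-1-a},\qquad(v_a)\mapsto(xv_{a+1}+zv_a).
\]
The two sides have the same rank. For an element of the generic kernel we have $x^nv_n=\pm z^nv_0$, as an identity of (tuples of) binary forms. Since $v_0$ has degree $n-1$, it is zero, and then all $v_a$ are zero. So the map is generically an isomorphism. Comparing slopes gives $\mu(G_0)\ge\mu(G_1)+\frac12(\deg A+\deg B)$. If $\rk G_1>\rk G_0$, the same argument applied to the transposed maps gives the same inequality. This proves the claim.

Now put $\delta^q_i=\deg G^q_i-\mu(W_i)\rk G^q_i$ and $\epsilon_q=\sigma_q\delta_0^q-(1-\sigma_q)\delta_1^q$. Write $r_i=\rk G_i^q$. If $r_0r_1=0$, then $\epsilon_q=0$. Otherwise, by the claim,
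\[
\epsilon_q=\frac{r_0r_1}{r_0+r_1}\bigl(\mu(G_0^q)-\mu(G_1^q)+\mu(W_1)-\mu(W_0)\bigr)>0 .
\]
On the other hand, semistability gives $\sum_{a\le q}\delta^a_i\le0$, with equality for $q=\ell$. Summation by parts yields
\[
\sum_q\epsilon_q=\sum_q\sigma_q(\delta_0^q+\delta_1^q)=\sum_{q<\ell}(\sigma_q-\sigma_{q+1})\sum_{a\le q}(\delta_0^a+\delta_1^a)\le0 .
\]
Hence every $\sigma_q$ is $1$ or $0$. This means that $(M_1,0)$ is a submodule of $M$, that is, $x=z=0$.
\end{proof}

\begin{prop}\label{prop:KS}
Suppose that the $m_i$ are invertible in $k$ and that $\kappa\ne0$. An object of $\CX$ of rank $r$ comes from $\CP$ in each of the following cases: $p=0$; $r<p$; $r<2p$ and $H^0(N)=0$.
\end{prop}
\begin{proof}
We use induction on $r$. By Proposition~\ref{prop:descent} it is enough to show that $z=0$. Suppose not. By Lemma~\ref{lem:nilp}, $z$ is nilpotent, so $\ker z_K$ is a nonzero proper invariant subbundle of $V_K$. It has degree zero because $V_K$ is semistable. Lemma~\ref{lem:two} and induction give an extension
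\[
0\to f^*(W_0,\phi_0)\to(V,\theta)\to f^*(W_1,\phi_1)\to0,\qquad\mu(W_0)\le\mu(W_1).
\]
Let $x:W_1\otimes L\to W_0$ be its connecting map. The outer terms have zero fiber component, so $z$ comes from a map $z:W_1\otimes N^{-1}\to W_0$. This map commutes with the $\phi_i$.

To check the second equation in \eqref{eq:heis}, cover $X_K$ by two affine open sets, indexed by $a,b$, and let $\alpha$ be a cocycle generating $H^1(X_K,\cO)$. The bundle $\cE_K$ has frames $(dt,\eta_a)$ and $(dt,\eta_b)$ with $\eta_b=\eta_a+c\alpha\,dt$, where $c\in K^*$ represents $\pm\kappa$. For suitable local splittings of $V_K$, the transition matrix and the Higgs field are
\[
\gamma=\begin{pmatrix}1&\alpha x\\0&1\end{pmatrix},\qquad
\theta_a=\begin{pmatrix}\phi_0&\beta_a\\0&\phi_1\end{pmatrix}dt+\begin{pmatrix}0&z\\0&0\end{pmatrix}\eta_a ,
\]
and likewise for $\theta_b$. The equation $\theta_a=\gamma\theta_b\gamma^{-1}$ reads
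\[
\beta_a-\beta_b=\alpha\,(x\phi_1-\phi_0x+cz).
\]
The matrix in parentheses has entries in $K$, and $\alpha$ is not a coboundary. So this matrix is zero.

Apply Lemma~\ref{lem:pencil} with $A=L$ and $B=N^{-1}$. The conditions on the degrees hold by Lemma~\ref{lem:degree}(b). If $p>0$, the condition on the ranks holds because $r<2p$. We get $z=0$, a contradiction.
\end{proof}

\subsection{Higgs bundles which do not come from the curve}\label{subs:ex}
The Higgs field of an object coming from $\CP$ takes values in $f^*\omega$. We give two constructions for which this fails.

\begin{lem}\label{lem:easy}
If $E$ has a semistable subsheaf $E'\not\subset\omega$ with $\mu(E')\ge0$, then $f^*$ is not an equivalence.
\end{lem}
\begin{proof}
Let $W=\cO\oplus E'$, with $\phi$ zero on $\cO$ and equal to the inclusion $E'\to\cO\otimes E$ on $E'$. A nonzero invariant subbundle has the form $\cO\oplus E''$. Its slope is at most $\mu(E')\rk E''/(1+\rk E'')\le\mu(W)$. So $f^*(W,\phi)$ lies in $\CX$, and its Higgs field does not take values in $f^*\omega$.
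\end{proof}

\begin{prop}\label{prop:ex}
Suppose that $p>0$ and that no $m_i$ is divisible by $p$. Let $N_0\subseteq N$ be an invertible subsheaf, put $T=\omega\otimes N_0^{-1}$, and assume
\[
\deg N_0\ge0,\qquad p\deg T>\deg\omega .
\]
Then $\CX$ has an object of rank $2p$ with nonzero fiber component. If moreover $\kappa\ne0$ and $H^0(N_0)\ne0$, it has such an object of rank $p$.
\end{prop}
\begin{proof}
The assumptions imply $\deg\omega>0$ and, by Serre duality, $H^1(\OC,T^p)=0$. Let $\cE_0\subset\cE$ be the preimage of $f^*N_0$. It is an extension of $f^*N_0$ by $f^*\omega$. Let $e\in H^1(X,f^*T)$ be its class, and $\kappa_0\in H^0(T\otimes L^{-1})$ the image of $e$.

The $p$-th power map on $R^1f_*\cO_X=L^{-1}$ is given by the Hasse invariant $\mathrm{Ha}\in H^0(L^{p-1})$. So the image of $e^p\in H^1(X,f^*T^p)$ in $H^0(T^p\otimes L^{-1})$ is $\mathrm{Ha}\cdot\kappa_0^p$. Put $h=\mathrm{Ha}\cdot\kappa_0^{p-1}\in H^0(T^{p-1})$. By the Leray sequence, $e^p-he$ lies in $H^1(\OC,T^p)$, and is therefore zero.

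On the total space of $\cE_0$ there is a linear coordinate $z$ with values in $f^*N_0$. Over the members of an affine cover of $X$ there are complementary coordinates $y_a$, with values in $f^*\omega$, such that $y_a-y_b=e_{ab}z$ for a cocycle representing $e$. Write $e_{ab}^p-he_{ab}=g_a-g_b$. Then
\[
\Phi=y_a^p-h\,y_az^{p-1}-g_az^p
\]
does not depend on $a$. If a closed subscheme $Y$ of this total space is finite and flat over $X$, multiplication by the tautological section makes $\cO_Y$ a Higgs bundle on $X$. Its fiber component is multiplication by $z$.

Take $Y=\{\Phi=0,\ z^2=0\}$ and $V=\cO_Y$. This has local basis $y_a^iz^l$ with $0\le i<p$ and $l=0,1$, and $z$ acts nontrivially. Put $V_0=zV$ and $V_1=V/V_0$. Then
\[
V_1=f^*(\cO\oplus\omega^{-1}\oplus\dots\oplus\omega^{1-p}),\qquad V_0\cong V_1\otimes f^*N_0^{-1},
\]
where the Higgs field shifts each summand to the next. The invariant subbundles for this shift are the sums of the last summands. As $\deg\omega>0$, both $V_0$ and $V_1$ lie in $\CX$. Let $U\subset V$ be invariant, with $U_0=U\cap V_0$ and image $U_1$ in $V_1$. Since $U$ is preserved by $z$, we have $\rk U_1\le\rk U_0$. Since $\mu(V_0)\le\mu(V_1)$, the slope of $U$ is at most $\frac12(\mu(V_0)+\mu(V_1))=\mu(V)$. Thus $V\in\CX$.

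For the second statement choose $0\ne z_0\in H^0(N_0)$, and take $Y=\{\Phi=0,\ z=z_0\}$. Filtering $V=\cO_Y$ by the degree in $y_a$ gives the quotients $f^*\omega^{-i}$, $0\le i<p$. So $V$ is vertical of rank $p$, and its fiber component is the scalar $z_0$. By Lemma~\ref{lem:nilp} it has no nonzero proper invariant vertical subbundle. By Proposition~\ref{prop:vert}(a) and Lemma~\ref{lem:bog}(c) it is semistable.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:rank}}
\begin{proof}[Proof of Theorem~\ref{thm:rank}]
There is no wild fiber. By Lemma~\ref{lem:degree} we have $\kappa\ne0$ and $\chi>0$. Proposition~\ref{prop:KS} gives the lower bounds. Put $T=\omega\otimes N^{-1}$. Since $\kappa$ is a nonzero section of $T\otimes L^{-1}$, we have $\deg T\ge\chi>\deg N\geq 0$. Hence
\[
p\deg T\geq2\deg T>\deg T+\deg N=\deg\omega .
\]
Proposition~\ref{prop:ex}, with $N_0=N$, shows that the bounds are attained.
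\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Only essential surjectivity is in question.

Suppose that there is a wild fiber. Then $R^1\pi_*\cO_X$ has a nonzero section, so some class in $H^1(X,\cO_X)$ does not come from $H^1(C,\cO_C)=H^1(\OC,\cO_\OC)$. The corresponding extension of $\cO_X$ by $\cO_X$, with zero Higgs field, lies in $\CX$. If its middle term were a pull-back, the whole extension would be one, since $f^*$ is fully faithful and $f$ is faithfully flat. So $f^*$ is not an equivalence.

Suppose that there is no wild fiber and $\chi=0$. By Lemma~\ref{lem:ext} there is an extension of $\cO_X$ by $f^*L$ which is not a pull-back. With zero Higgs field it lies in $\CX$, because $\deg L=0$. We may therefore assume from now on that $\chi>0$ and that there is no wild fiber.

(a) If $j$ is not constant, apply Proposition~\ref{prop:KS}. If $j$ is constant, then $\deg N<0$ by Lemma~\ref{lem:degree}(c), and we apply \eqref{eq:neg} and Proposition~\ref{prop:descent}.

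(b) Condition (i) is sufficient by \eqref{eq:neg} and Proposition~\ref{prop:descent}. Condition (ii) is sufficient by Proposition~\ref{prop:fano}. Suppose that neither holds. Let $E_{\max}$ be the maximal destabilizing subbundle of $E$, so that $\mu(E_{\max})\ge0$.

If some $m_i$ is divisible by $p$, then $\omega'\ne\omega$. Apply Lemma~\ref{lem:easy} to $\omega'$ if $\deg\omega'\ge0$, and to $E_{\max}$ otherwise.

If no $m_i$ is divisible by $p$, then $\deg N\ge0$. The case $\kappa\ne0$ is Theorem~\ref{thm:rank}. If $\kappa=0$, then $E$ is an extension of $N$ by $\omega$, with class in $H^1(\omega\otimes N^{-1})=H^0(N)^*$. We distinguish three cases.
\begin{itemize}
\item If $H^0(N)=0$, the extension splits. Lemma~\ref{lem:easy} applies to $E'=N$.
\item If $\deg\omega\le0$, then $\deg\omega\le\mu(E)$, so $E_{\max}\not\subset\omega$. Lemma~\ref{lem:easy} applies to $E_{\max}$.
\item If $H^0(N)\ne0$ and $\deg\omega>0$, Proposition~\ref{prop:ex} applies with $N_0=\cO$.\qedhere
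\end{itemize}
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:modular}]
Here $dj\ne0$, and the singular fibers are the fibers of type $I_n$ over the $s$ cusps. So $12\chi=ns$, and $N=L(-S)$ has degree $s(n-12)/12$. Its sections are the cusp forms of weight one in the sense of \cite{katz}. For $n\le11$ apply Theorem~\ref{thm:main}, and for $n\ge12$ apply Theorem~\ref{thm:rank}.
\end{proof}

In characteristic zero one can also drop the condition on the determinant.

\begin{coro}
If $p=0$ and $\chi>0$, every semistable Higgs bundle $(V,\theta)$ on $X$ with $\Delta(V)=0$ is of the form $M\otimes f^*(W,\phi)$, where $M$ is a line bundle and $(W,\phi)\in\CP$.
\end{coro}
\begin{proof}
By Lemma~\ref{lem:bog}, $V_K$ is semistable, hence so is $\End V_K$. By Proposition~\ref{prop:vert}, $\End V$ is vertical. So every nonzero semistable subquotient of degree zero of $\End V_{\bar K}$ has a section. Apply this to $G^*\otimes G'$ and to the trace free part of $\End G$, where $G,G'$ are stable factors of $V_{\bar K}$. It follows that all the factors are isomorphic to one line bundle. Its class is Galois invariant, so it is defined over $K$ by Tsen's theorem, and it embeds in $V_K$. Let $M\subset V$ be the saturated line bundle extending it. Then $V^*\otimes M\subset\End V$ is saturated of fiber degree zero, hence vertical. Thus $(V,\theta)\otimes M^{-1}\in\CX$, and Theorem~\ref{thm:main} applies.
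\end{proof}

\subsection{Proof of Theorem \ref{thm:general}}
Now $k=\mathbb{C}$ and $\pi$ is any fibration over $C$. We use two results of Simpson \cite[Corollaries~3.8 and 3.10, and the remarks following them]{simpson}. Tensor products of semistable Higgs bundles are semistable. Semistable Higgs bundles with $\ch_1.H^{d-1}=\ch_2.H^{d-2}=0$ are equivalent to flat bundles; this equivalence commutes with pull-back, and sends a unitary flat bundle to its underlying holomorphic bundle with zero Higgs field.

The functor $f^*$ is well defined. Indeed, pull-back along a finite map from a smooth curve to $\OC$ preserves the semistability of $(W,\phi)$, as one sees from the Harder--Narasimhan filtration on a Galois closure. A destabilizing subsheaf of $f^*(W,\phi)$ would contradict this on a general complete intersection curve. The functor is fully faithful by \S\ref{subs:ell}. Since $f$ has connected fibers, $\pi_1(X)\to\pi_1(\OC)$ is surjective.

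Suppose that $f^*$ is an equivalence. If $M^r$ is a vertical line bundle, then $(M^{\oplus r},0)\in\CX$, so $M$ is vertical. If $\mathcal{A}$ is a finite \'etale $\cO_X$-algebra, then it is a self-dual unitary flat bundle, so $(\mathcal{A}^{\oplus2},0)\in\CX$. Hence $\mathcal{A}=f^*f_*\mathcal{A}$, and $f_*\mathcal{A}$ is \'etale by faithful flatness. So every finite \'etale cover of $X$ comes from $\OC$. This proves that both conditions are necessary.

Assume now that they hold. First let $(U,\psi)$ be semistable with $\ch_1.H^{d-1}=\ch_2.H^{d-2}=0$. Its monodromy group is residually finite by Malcev's theorem. Therefore the monodromy factors through $\pi_1(\OC)$, as in \cite{groth}. If $\pi_1(\OC)$ is finite, then $\psi=0$ and $U$ is a pull-back. Otherwise $\OC$ has a finite \'etale cover by a curve $C'$. By functoriality, $(U,\psi)$ becomes a pull-back from $C'$ on $X\times_\OC C'$. The conditions that $f^*f_*U=U$ and that $\psi$ take values in $f^*\omega$ can be checked on this cover. So in both cases $(U,\psi)$ comes from $\OC$.

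Now let $(V,\theta)\in\CX$ have rank $r$. The preceding paragraph applies to $(\End V,\operatorname{ad}\theta)$ and to $(\cO_X,\tr\theta)$. Hence $\theta$ takes values in $f^*\omega$, and $\End V=f^*\mathcal{B}$ for an Azumaya algebra $\mathcal{B}$ on $\OC$. By Tsen's theorem the generic fiber of $\mathcal{B}$ is a matrix algebra. Saturating a minimal left ideal gives a $\mathcal{B}$-module $W$ which is locally free of rank $r$. The map $\mathcal{B}\to\End W$ is a homomorphism of Azumaya algebras of equal rank, hence an isomorphism. Therefore $V\cong M\otimes f^*W$ for a line bundle $M$. Taking determinants shows that $M^r$ is vertical, and hence so is $M$. Thus $(V,\theta)$ comes from $\OC$.\qed

\subsection{Moduli}
\begin{coro}\label{cor:moduli}
In the situation of Theorem~\ref{thm:main} or Theorem~\ref{thm:general}, suppose that $f^*$ is an equivalence. Then it induces an isomorphism between the moduli stacks of objects of $\CP$ and of $\CX$. In particular the corresponding moduli spaces are isomorphic as schemes.
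\end{coro}
\begin{proof}
If $M\in\Pic^0(X)$, then $(M\oplus M^{-1},0)\in\CX$, so $M$ is vertical. Hence the conditions defining $\CX$ are open. Both moduli stacks are therefore open in stacks of Higgs bundles, and are algebraic and locally of finite type. Since $f_*\cO_X=\cO_\OC$ remains true after taking the product with any $k$-scheme, $f^*$ is a monomorphism of stacks.

Let $R$ be a finite local $k$-algebra, and consider a family on $X\times\operatorname{Spec}R$. As a Higgs bundle on $X$ it is an iterated extension of its closed fiber, so it lies in $\CX$. Thus it equals $f^*(W,\phi)$, and the action of $R$ descends by full faithfulness. By faithful flatness $W$ is locally free on $\OC\times\operatorname{Spec}R$. So $f^*$ is an equivalence on $R$-points for all such $R$. By the infinitesimal criterion it is a surjective \'etale monomorphism, hence an isomorphism.
\end{proof}

\end{document}
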